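\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Ls}{\mathscr L_s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Isolated Singularities for a Mixed Operator]
{Isolated Singularities of the Lane--Emden Equation for a Mixed Local--Nonlocal Operator: Classification and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35A21; Secondary 35B33, 35B40, 35J61, 35R11}
\keywords{Mixed local--nonlocal operators, isolated singularities, critical exponent, Fowler solutions, bubble towers, asymptotic symmetry}

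\begin{abstract}
We study positive solutions of $-\Delta u+(-\Delta)^su=u^p$ near an isolated singularity in dimension $n\ge3$. For $1<p<\frac{n+2}{n-2}$ we classify the singularities completely. At the Sobolev exponent the fractional term, although of lower order, changes the picture. The theorem of Caffarelli, Gidas and Spruck, that a solution tending to infinity at the singularity is asymptotic to a Fowler solution, holds if and only if $n\le6-4s$. For $n>6-4s$ there are infinite towers of bubbles, whose scales we determine. For $n\ge6$ and $s\le\frac{n-4}{2(n-3)}$ even asymptotic radial symmetry fails: we construct a solution with an infinite chain of bubbles approaching the singularity along a ray. The same construction disproves asymptotic symmetry for the local equation $-\Delta u+u=u^{\frac{n+2}{n-2}}$ when $n\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

The operator
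\[
\Ls=-\Delta+\Ds,\qquad 0<s<1,
\]
with Fourier symbol $|\xi|^2+|\xi|^{2s}$, is the model case of a diffusion with both a local and a nonlocal part. For its potential theory and regularity theory we refer to \cite{CKSV2010,BDVV2022,DM2024}. Entire supersolutions and solutions of the associated Lane--Emden equation are studied in \cite{GLX2026,BDQ2025}. Recently Li, Wang and Xie \cite{LWX2026} expanded the fundamental solution of $\Ls$ and deduced a B\^ocher theorem for nonnegative supersolutions; see also Klimsiak \cite{K2026}.

This paper treats the nonlinear counterpart of B\^ocher's theorem. We ask how positive solutions of
\begin{equation}\label{eq:main}
\Ls u=u^p\qquad\text{in }B_R\setminus\{0\}\subset\R^n,\qquad n\ge3,
\end{equation}
behave at the origin. A \emph{positive solution} is a function $u\ge0$ on $\R^n$ with $\int u(1+|x|)^{-n-2s}\dd x<\infty$ which is positive and $C^2$ in $B_R\setminus\{0\}$ and satisfies \eqref{eq:main} pointwise. The singularity is called \emph{removable} if $u$ is bounded near $0$. We write
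\[
k=\frac{n-2}2,\qquad \gamma=2-2s,\qquad p_*=\frac{n+2}{n-2},\qquad
\Phi(x)=\frac{|x|^{2-n}}{(n-2)\omega_{n-1}},
\]
where $\omega_{n-1}=|\mathbb S^{n-1}|$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

For $-\Delta u=u^p$ the question was answered by Lions \cite{L1980} for $p<\frac n{n-2}$, by Aviles \cite{A1987} for $p=\frac n{n-2}$, by Gidas and Spruck \cite{GS1981} for $\frac n{n-2}<p<p_*$, and by Caffarelli, Gidas and Spruck \cite{CGS1989} for $p=p_*$. Further results are in \cite{L1996,KMPS1999,DY2026}, and the critical equation for $\Ds$ alone is treated in \cite{CJSX2014}. We use the following global theorems for $-\Delta u=u^p$.
\begin{itemize}
\item If $1<p<p_*$, there is no positive solution in $\R^n$ \cite{GS1981}.
\item If $\frac n{n-2}<p\le p_*$, a positive solution in $\R^n\setminus\{0\}$ with a nonremovable singularity is radial \cite{CGS1989}.
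\item If $p=p_*$, every positive solution in $\R^n\setminus\{0\}$ is a bubble or a Fowler solution \cite{CGS1989}.
\end{itemize}
Here a \emph{bubble} is a function $\ell^{-k}U((x-z)/\ell)$, where
\[
U(x)=c_n(1+|x|^2)^{-k},\qquad c_n=(n(n-2))^{k/2}.
\]
A \emph{Fowler solution} is a function $|x|^{-k}\psi(\log|x|)$, where $\psi$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{eq:fowler}
\psi''-k^2\psi+\psi^{p_*}=0 .
\end{equation}

If $u$ solves \eqref{eq:main}, then $v(x)=r^{2/(p-1)}u(rx)$ solves $-\Delta v+r^\gamma\Ds v=v^p$. The nonlocal term disappears as $r\to0$, so one expects the classical description to persist. Below the Sobolev exponent it does.

\begin{theorem}[Subcritical exponents]\label{thm:sub}
Let $1<p<p_*$, and let $u$ be a positive solution of \eqref{eq:main} with a nonremovable singularity. Then the following holds as $x\to0$.
\begin{description}
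\item[$p<\frac n{n-2}$] $u(x)=(a+o(1))\Phi(x)$ for some $a>0$.
\item[$p=\frac n{n-2}$] $\displaystyle u(x)=(1+o(1))\Big(\frac{(n-2)^2}{2|x|^2\log(1/|x|)}\Big)^{k}$.
\item[$p>\frac n{n-2}$] $u(x)=(1+o(1))\big(\alpha(n-2-\alpha)\big)^{\frac1{p-1}}|x|^{-\alpha}$, where $\alpha=\frac2{p-1}$.
\end{description}
\end{theorem}

Our main results concern $p=p_*$. There the answer depends on the sign of $n-6+4s=2(k-\gamma)$. When this number is positive we put
\[
\vartheta=\frac{k}{k-\gamma}=\frac{n-2}{n-6+4s}>1 .
\]

\begin{theorem}[The critical exponent]\label{thm:crit}
Let $p=p_*$, and let $u$ be a positive solution of \eqref{eq:main}.
\begin{enumerate}
\item \textbf{Upper bound.} The estimate
\begin{equation}\label{eq:upper}
u(x)\le C|x|^{-k}\qquad\text{near }0
\end{equation}
holds if $n<6-4s$. It holds for $n=6-4s$ if $u(x)\to\infty$ as $x\to0$, and for all $n$ and $s$ if $u$ is radial.
\item \textbf{Classification.} If \eqref{eq:upper} holds, then exactly one of the following occurs.
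\begin{description}
\item[Removable] $u$ is bounded near $0$.
\item[Fowler type] $u=(1+O(|x|^\delta))u_F$ for a Fowler solution $u_F$ and some $\delta>0$.
\item[Tower] $n>6-4s$, and there are numbers $\ell_j\downarrow0$ such that, near $0$,
\begin{equation}\label{eq:tower}
u(x)\asymp\sum_{j=1}^\infty\Big(\frac{\ell_j}{\ell_j^2+|x|^2}\Big)^{k},\qquad \ell_{j+1}\asymp\ell_j^{\,\vartheta}.
\end{equation}
\end{description}
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence of towers]\label{thm:tower}
Let $p=p_*$ and $n>6-4s$. Then \eqref{eq:main}, with $R=1$, has a radially nonincreasing positive solution satisfying \eqref{eq:tower}.
\end{theorem}

A tower tends to infinity at the origin, but $\liminf_{x\to0}|x|^ku=0$. The two theorems therefore show that \emph{all positive solutions tending to infinity at the origin are asymptotic to Fowler solutions if and only if $n\le6-4s$}. In dimension three the transition takes place at $s=\frac34$.

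Our last result shows that \eqref{eq:upper} itself can fail, and with it the asymptotic radial symmetry on which the classical theory rests.

\begin{theorem}[Failure of asymptotic symmetry]\label{thm:chain}
Let $p=p_*$, $n\ge6$ and $0<s\le\frac{n-4}{2(n-3)}$. There are $R>0$, a positive solution $u$ of \eqref{eq:main}, and numbers $t_j\downarrow0$ with $t_{j+1}/t_j\to1$, such that
\[
u(t_je_1)\asymp t_j^{-k\vartheta},
\]
while $|x|^ku(x)\to k^k$ as $x\to0$ outside any open cone around the positive $x_1$-axis. In particular $u(t_je_1)/u(-t_je_1)\to\infty$.

For $n\ge7$ the same conclusion holds for the equation $-\Delta u+u=u^{p_*}$.
\end{theorem}

The symmetry theorems of \cite{CGS1989,L1996} for $-\Delta u=g(u)$ assume that $t^{-p_*}g(t)$ is nonincreasing. The example $g(t)=t^{p_*}-t$ shows that convergence of this quotient, even at a power rate, is not enough. Singular solutions violating \eqref{eq:upper} are known for $-\Delta u=K(x)u^{p_*}$ with a specially built coefficient $K$ \cite{TZ2003}. We know of no earlier example for a critical scalar equation that is invariant under all rigid motions. Two questions remain open. One is whether \eqref{eq:upper} always holds for those $(n,s)$ with $n>6-4s$ that Theorem \ref{thm:chain} does not cover. The other is whether the condition $u\to\infty$ is needed in the three cases with $n=6-4s$.

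The proofs rest on one balance. A bubble of scale $\ell$ has fractional energy of order $\ell^\gamma$ when $\gamma<2k$, and its interaction with a positive background of height $h$ is of order $-\ell^kh$. It can be in equilibrium under dilations only if $h\asymp\ell^{\gamma-k}$. A small bubble can thus live on a large background exactly when $\gamma<k$. In a tower each bubble sits on the previous one. A bubble placed away from the origin is also attracted by the singularity. In Theorem \ref{thm:chain} this force is compensated by the attraction between consecutive bubbles, as in a hanging chain: the tension in each link equals the total pull on the infinitely many bubbles below it.

Several tools come from the local theory. Moving planes and spheres with a correction term go back to Chen and Lin \cite{CL1997} and to Li and Zhang \cite{LZ2004}. The dichotomy given by the Pohozaev invariant follows \cite{KMPS1999,CL1999a,M2008}. Chen and Lin \cite{CL1999a,CL1999b} found infinite towers for the prescribed scalar curvature equation. Solutions with many, or infinitely many, bubbles on a circle or a lattice are constructed in \cite{WWY2010,LiWeiXu2018}, and we use an inner--outer gluing scheme as in \cite{CDM2020}. The main new point in Theorem \ref{thm:chain} is the self-similar chain and the solution of its infinite system of balance conditions.

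Sections \ref{sec:sub}--\ref{sec:chain} prove the four theorems in order. The appendices contain a decay estimate for $\Ds$ and two linear solvability results.

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

\begin{proof}
Put $\alpha=\frac2{p-1}$ and $q=\Ds u$, so that $-\Delta u=u^p-q$. A bar denotes the mean over spheres centered at $0$. We may assume $R\le1$. Steps 1--3 are valid for all $1<p\le p_*$ and will be used again.

\medskip
\textbf{Step 1. Potential estimates.}
Let $\Gamma$ be the fundamental solution of $\Ls$. It is positive, radial and nonincreasing \cite[Proposition 2.1]{GLX2026}. By \cite[Theorem 1.1]{LWX2026} it is smooth off the origin and is $O(|x|^{2s-n})$ at infinity, and $\Gamma=(1+o(1))\Phi$ and $|\nabla\Gamma|=O(|x|^{1-n})$ at the origin.

The B\^ocher theorem \cite[Theorem 1.2]{LWX2026}, applied in $B_R$, gives $u^p\in L^1_{\rm loc}(B_R)$ and $\Ls u=u^p+a\delta_0$ with $a\ge0$. The maximum principle \cite[Theorem 1.3]{LWX2026} gives $\inf_{B_{R/2}\setminus\{0\}}u>0$. Let $\mu$ be the restriction of $u^p\dd x+a\delta_0$ to $B_{R/2}$. Distributional solutions of $\Ls g=0$ are smooth \cite[Theorem A.3]{LWX2026}, so
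\[
u=\Gamma*\mu+g,\qquad g\in C^\infty(B_{R/2}).
\]
Comparing Fourier transforms gives $-\Delta\Gamma=\delta_0-G$, where $\widehat G=(1+|\xi|^\gamma)^{-1}$. Hence $q=G*\mu+\Delta g$. If $p_t$ is the heat kernel of $(-\Delta)^{\gamma/2}$, then $G=\int_0^\infty e^{-t}p_t\dd t$. By scaling,
\begin{equation}\label{eq:G}
0\le\ell^{n-\gamma}G(\ell x)\uparrow I_\gamma(x)\qquad\text{as }\ell\downarrow0,
\end{equation}
where $I_\gamma=c|x|^{\gamma-n}$ is the Riesz kernel with symbol $|\xi|^{-\gamma}$. Since $g$ is bounded in $B_{R/4}$ and $u$ is bounded below there, we obtain
\begin{equation}\label{eq:rep}
u(x)\asymp b+\int|x-y|^{2-n}\dd\mu(y),\qquad |q-G*\mu|\le Cb\qquad\text{in }B_{r_0}\setminus\{0\},
\end{equation}
with $b=1$ and $r_0=R/4$. Other values $b>0$ will occur in Section \ref{sec:tower}. The constants in Steps 1 and 3 depend on $u$ only through $r_0$ and the constants in \eqref{eq:rep} and \eqref{eq:ub}.

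Define
\[
m(x,r)=b+\int\max\{r,|x-y|\}^{2-n}\dd\mu(y),\qquad m(r)=m(0,r).
\]
Let $B_r(x)\subset B_{r_0}$. By \eqref{eq:rep} and Newton's theorem, the mean of $u$ on $\partial B_r(x)$ is comparable to $m(x,r)$, and $u\ge c\,m(x,r)$ in $B_r(x)$. Thus $m(x,r)\ge r^{2-n}\mu(B_r(x))\ge cr^2m(x,r)^p$, that is,
\begin{equation}\label{eq:morrey}
m(x,r)\le Cr^{-\alpha}.
\end{equation}
If also $r<|x|$, then \eqref{eq:G} and \eqref{eq:rep} give
\begin{equation}\label{eq:q}
|q(x)|\le Cr^\gamma\sup_{B_r(x)}u^p+Cr^{\gamma-2}m(x,r).
\end{equation}

\medskip
\textbf{Step 2. Blow-up.}
Suppose that the estimate
\begin{equation}\label{eq:ub}
u(x)\le C|x|^{-\alpha}\qquad\text{on }\operatorname{supp}\mu\setminus\{0\}
\end{equation}
fails. Choose $\xi_j\to0$ with $|\xi_j|^\alpha u(\xi_j)\to\infty$. Let $x_j$ maximize $(\frac12|\xi_j|-|x-\xi_j|)^\alpha u(x)$ over $|x-\xi_j|\le\frac12|\xi_j|$, and set
\[
\ell_j=u(x_j)^{-1/\alpha},\qquad v_j(y)=\ell_j^\alpha u(x_j+\ell_jy).
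\]
Then $\ell_j=o(|x_j|)$, $v_j(0)=1$, and $v_j\le2^\alpha$ on balls with radii tending to infinity. By \eqref{eq:morrey} and \eqref{eq:q}, the functions $\Ds v_j$ are locally uniformly bounded. Since
\[
-\Delta v_j=v_j^p-\ell_j^\gamma\Ds v_j,
\]
the sequence $v_j$ is bounded in $C^{1,\beta}_{\rm loc}(\R^n)$ for every $\beta<1$. A subsequence converges to a positive entire solution of $-\Delta v=v^p$. This is impossible for $p<p_*$, so \eqref{eq:ub} holds in that case.

\medskip
\textbf{Step 3. Consequences of \eqref{eq:ub}.}
Fix $x_0$ with $r=|x_0|\le r_0/2$. On $B_{r/2}(x_0)$ let $r\delta(x)$ be the distance to the boundary, and let $Q=\max\delta^{n-2}u$. In this ball $u^p\le Cr^{-2}u$. For $\rho=\eta r\delta(x)$ with $\eta\le\frac12$, \eqref{eq:rep} yields
\[
u(x)\le C(\rho/r)^2\sup_{B_\rho(x)}u+C(r/\rho)^{n-2}m(r).
\]
Hence $Q\le C\eta^2Q+C\eta^{2-n}m(r)$, and a small $\eta$ gives $u(x_0)\le Cm(r)$. With \eqref{eq:q} and interior estimates for the Laplacian, we conclude that
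\begin{equation}\label{eq:harnack}
u\asymp m(r),\qquad r|\nabla u|\le Cm(r),\qquad |q|\le Cr^{\gamma-2}m(r)\qquad\text{for }r=|x|\le r_0/4 .
\end{equation}
Note that $m$ is nonincreasing and $r^{n-2}m$ is nondecreasing. So for $r_j\to0$, a subsequence of $u(r_j\,\cdot)/m(r_j)$ converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a positive solution of $-\Delta v=\lambda v^p$, where $\lambda=\lim r_j^2m(r_j)^{p-1}$. If $\lambda=0$, then $v=A_1|x|^{2-n}+A_2$. Finally,
\begin{equation}\label{eq:ode}
-m'(r)=(n-2)r^{1-n}\mu(B_r),\qquad -\Delta m=(n-2)\omega_{n-1}\overline{u^p}\asymp m^p .
\end{equation}

\medskip
\textbf{Step 4. The limit of $|x|^\alpha u$.}
Let $p<p_*$. If $p<\frac n{n-2}$, then $m\le Cr^{2-n}$ gives $r^\alpha m\to0$. If $p=\frac n{n-2}$, then $a=0$ because $u^p$ is integrable, and again $r^\alpha m=r^{n-2}m\to0$.

Let $p>\frac n{n-2}$. With $t=\log r$, the function $W(t,\theta)=r^\alpha u(r\theta)$ is bounded in $C^1$ and satisfies
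\begin{equation}\label{eq:cyl}
W_{tt}+(n-2-2\alpha)W_t+\Delta_\theta W-\alpha(n-2-\alpha)W+W^p=r^{\alpha+2}q=O(e^{\gamma t}).
\end{equation}
Since $n-2-2\alpha\ne0$, multiplication by $W_t$ shows that $W_t$ is square integrable near $t=-\infty$. All limits of translates of $W$ are therefore independent of $t$. They are radial by \cite{CGS1989}, hence equal to $0$ or to $(\alpha(n-2-\alpha))^{1/(p-1)}$. By continuity $W$ converges uniformly to one of these two constants, and the second gives the assertion.

\medskip
\textbf{Step 5. The case $r^\alpha m\to0$.}
By \eqref{eq:ode}, the function $X=-rm'/m\in[0,n-2]$ satisfies
\[
-rX'=X(n-2-X)+o(1).
\]
Hence $X\to0$ or $X\to n-2$ as $r\to0$. In the first case $u=O(|x|^{-\eta})$ for every $\eta>0$. Then $a=0$, and \eqref{eq:rep} shows that $u$ is bounded, contrary to the hypothesis.

In the second case $m\ge c_\eta r^{2-n+\eta}$ for every $\eta>0$, which forces $p\le\frac n{n-2}$. Moreover $m=(1+o(1))r^{2-n}\mu(B_r)$ by \eqref{eq:ode}. The limits in Step 3 are radial, so $u=(1+o(1))\bar u$. Since $\Gamma=(1+o(1))\Phi$ at the origin and $m\to\infty$, we also have $(n-2)\omega_{n-1}\bar u=(1+o(1))m$. With $y(r)=\mu(B_r)/((n-2)\omega_{n-1})$ it follows that
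\[
u=(1+o(1))\,y\,r^{2-n},\qquad (y^{1-p})'=-(1+o(1))\frac{p-1}{n-2}\,r^{n-1-p(n-2)} .
\]
If $p<\frac n{n-2}$, then $y^{1-p}$ is bounded, so $a>0$. If $p=\frac n{n-2}$, then $y^{1-p}=(1+o(1))\frac2{(n-2)^2}\log\frac1r$. These are the first two assertions.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\begin{proof}
Now $p=p_*$, $\alpha=k$ and $a=0$. For radial $u$, estimate \eqref{eq:upper} follows from \eqref{eq:morrey}. Steps 1 and 2 prove it in the other two cases.

\medskip
\textbf{Step 1. Moving spheres.}
Assume that $\gamma>k$, or that $\gamma=k$ and $u(x)\to\infty$ as $x\to0$. Then $k\le\frac32$. Suppose that \eqref{eq:upper} fails, and take the blow-up sequence from Step 2 of Section \ref{sec:sub}. Its limit is a bubble. After a fixed translation and dilation in $y$ we may assume that the limit is $U$. We write $v,\ell$ for $v_j,\ell_j$, and all statements below are for large $j$. The singular point of $v$ is $y_*=-x_j/\ell$, and $|y_*|\to\infty$.

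Since $\mu(B_\ell(x_j))\ge c\ell^k$, \eqref{eq:rep} gives
\begin{equation}\label{eq:lower}
v(y)\ge c_1(|y|^{-2k}+\ell^k)\qquad\text{for }1\le|y|\le r_0/(2\ell).
\end{equation}
Fix $\lambda_0\in(0,1)$ with $4c_n\lambda_0^{2k}\le c_1$. Fix a smooth $\chi$ with $0\le\chi\le1$ which vanishes near $0$ and equals $1$ for $|y|\ge\lambda_0/2$. Put
\[
\sigma=\min\{\gamma,\tfrac32k\},\qquad \nu=2k-\sigma\in(0,k],\qquad \varepsilon=\ell^\sigma,\qquad \rho=\ell^{-5/9}.
\]
For $\lambda_0\le\lambda\le2$ and a constant $A$ to be chosen, define
\begin{gather*}
v^\lambda(y)=\Big(\frac\lambda{|y|}\Big)^{2k}v\Big(\frac{\lambda^2y}{|y|^2}\Big),\qquad
h_\lambda(y)=A\varepsilon(\lambda^{-\nu}-|y|^{-\nu}),\\
z_\lambda=v-\chi\,(v^\lambda+h_\lambda).
\end{gather*}
Then $z_\lambda=0$ on $\partial B_\lambda$.

For each $A$ there is $\delta\in(0,r_0/2)$, independent of $j$, such that $h_\lambda\le v/4$ for $\lambda\le|y|\le\delta/\ell$. Indeed, $\varepsilon=o(\ell^k)$ if $\gamma>k$, while for $\gamma=k$ we use $u\to\infty$. By \eqref{eq:lower},
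\[
v^\lambda\le C|y|^{-2k}\le v/4\qquad\text{for }\rho\le|y|\le\delta/\ell .
\]
The same inequality holds in a punctured neighborhood of $y_*$ which is independent of $\lambda$. This is clear if $m(0+)=\infty$, since then $u\to\infty$. If $m(0+)<\infty$, it follows from \eqref{eq:lower} and
\[
|y_*|^{-2k}=\ell^{2k}|x_j|^{-2k}\le C\ell^k\int_{B_{2|x_j|}}|x|^{2-n}\dd\mu=o(\ell^k).
\]
So $z_\lambda>0$ in these two regions.

Away from $y_*$, the quotient $z_\lambda(y)/(|y|-\lambda)$ extends continuously in $(\lambda,y)$ to $|y|=\lambda$. A direct computation shows that $(U-U^\lambda)/(|y|-\lambda)$ has the strict sign of $1-\lambda$ for $|y|\ge\lambda$. For $\lambda=\lambda_0$ the quotient is therefore positive on $\lambda_0\le|y|\le1$, by $C^1$ convergence. It is positive on $1\le|y|\le\delta/\ell$ because $v^{\lambda_0}\le v/2$ there. For $\lambda=2$ it is negative on $|y|=3$.

Let $\lambda$ be the first value for which the quotient has a zero $y_0$ in $\lambda\le|y|\le\rho$, and write $z=z_\lambda$. Then $z\ge0$ for $\lambda\le|y|\le\delta/\ell$, and
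\begin{equation}\label{eq:touch}
z(y_0)=0,\qquad \nabla z(y_0)=0,\qquad \Delta z(y_0)\ge0 .
\end{equation}
If $|y_0|=\lambda$, the last inequality holds because the Hessian is nonnegative on a half-space of directions.

\medskip
\textbf{Step 2. The equation at the contact point.}
In this step $C$ is independent of $A$, $\delta$ and $j$. Fix $\beta\in(0,1)$ with $1+\beta>2s$. By \eqref{eq:touch} and the $C^{1,\beta}$ bounds, $|z(y)|\le C\min\{1,|y-y_0|^{1+\beta}\}$ in $B_\lambda$. For $|y|\ge\delta/\ell$ we have $z\ge-C_{A,\delta}\,\varepsilon$, because $v\ge0$. Hence
\[
\Ds z(y_0)\le C|y_0|^{-n-2s}+C_{A,\delta}\,\varepsilon\ell^{2s}.
\]
Lemma \ref{lem:frac}, applied to $\chi v^\lambda$ and to $\chi h_\lambda-A\varepsilon\lambda^{-\nu}$, gives
\[
|\Ds(\chi v^\lambda)(y_0)|\le C|y_0|^{\gamma-n},\qquad |\Ds(\chi h_\lambda)(y_0)|\le CA\varepsilon|y_0|^{-\nu-2s}.
\]
We have $\nu+2=n-\sigma\le\frac72$, so $\ell^2\rho^{\nu+2}\to0$. Also $(\ell|y_0|)^\gamma\le(\ell|y_0|)^\sigma\to0$. Adding the three estimates, we obtain
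\[
\ell^\gamma\Ds v(y_0)\le(C+o(1))\,\varepsilon|y_0|^{-\nu-2}.
\]
The Kelvin transform satisfies $-\Delta v^\lambda=(v^\lambda)^p+O(\ell^\gamma|y|^{-n-2})$. Moreover $\Delta h_\lambda=A\nu\sigma\varepsilon|y|^{-\nu-2}$, and $v(y_0)\ge v^\lambda(y_0)$. Therefore
\[
-\Delta z(y_0)\ge\big(A\nu\sigma-C-o(1)\big)\varepsilon|y_0|^{-\nu-2}.
\]
For large $A$ this contradicts \eqref{eq:touch}. Part (1) is proved.

\medskip
\textbf{Step 3. The Pohozaev invariant.}
From now on assume \eqref{eq:upper}, so that \eqref{eq:harnack} holds. Let $W$ be as in \eqref{eq:cyl}, put $w(r)=r^km(r)\asymp W$, and define
\[
P(r)=\int_{\mathbb S^{n-1}}\Big(\frac12W_t^2-\frac12|\nabla_\theta W|^2-\frac{k^2}2W^2+\frac{W^{p+1}}{p+1}\Big)\dd\theta .
\]
By \eqref{eq:harnack} and \eqref{eq:cyl}, $|P|\le Cw^2$ and $r|P'|\le Cr^\gamma w^2$. Thus $P_0=P(0+)$ exists, and
\begin{equation}\label{eq:poho}
P(r)=P_0+\int_{B_r}(x\cdot\nabla u+ku)\,q\dd x=P_0+O(r^\gamma).
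\end{equation}
A limit of $r_j^ku(r_j\,\cdot)$ with $r_j\to0$ is zero, a bubble, or a Fowler solution, and its own function $P$ is identically $P_0$. This constant is $0$ in the first two cases. In the third it is $\omega_{n-1}H(\psi,\psi')$, where
\[
H(\psi,\psi')=\frac12\psi'^2-\frac{k^2}2\psi^2+\frac{\psi^{p+1}}{p+1}<0 .
\]
Hence $P_0\le0$.

\medskip
\textbf{Step 4. The case $P_0<0$.}
All limits are now Fowler solutions with energy $H_0=P_0/\omega_{n-1}$. So as $t\to-\infty$ we have $W\asymp1$, $W-\bar W\to0$, $H(\bar W,\bar W')\to H_0$, and $\bar W''=k^2\bar W-\bar W^p+o(1)$. Put
\[
y(t)=\|W-\bar W\|_{L^2(\mathbb S^{n-1})},\qquad V=(k+1)^2-p\bar W^{p-1},\qquad \varphi=\bar W^{(k+1)/k}.
\]
The first nonzero eigenvalue of $-\Delta_\theta$ is $n-1=2k+1$. Hence \eqref{eq:cyl} gives $y''\ge(V-o(1))y-Ce^{\gamma t}$ wherever $y>0$. A direct computation gives
\[
\varphi''=\Big(V+\frac{2(k+1)H_0}{k^2\bar W^2}+o(1)\Big)\varphi .
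\]
Since $H_0<0$, there are $c>0$, $\delta\in(0,\gamma)$ and $t_0$ such that, for $t\le t_0$,
\[
y''\ge(V-c)y-Ce^{\gamma t},\qquad (e^{\pm\delta t}\varphi)''\le(V-2c)e^{\pm\delta t}\varphi .
\]
For a large constant $A$ and any $\eta>0$, the ratio of $y$ to $(Ae^{\delta t}+\eta e^{-\delta t})\varphi$ therefore cannot have a maximum greater than $1$ on $(-\infty,t_0]$. Thus $y\le Ce^{\delta t}$. Since $W$ is uniformly Lipschitz, after decreasing $\delta$ we get
\[
W-\bar W=O(e^{\delta t}),\qquad \bar W''-k^2\bar W+\bar W^p=O(e^{\delta t}).
\]

Let $S_t$ be the flow of \eqref{eq:fowler} in the region $\{\psi>0,\ H<0\}$. This region consists of a nondegenerate center and closed orbits, and the period is a smooth function on it. On compact invariant subsets, $S_t$ thus has Lipschitz constant at most $C(1+|t|)$. Consequently $S_{-t}(\bar W(t),\bar W'(t))$ has derivative $O((1+|t|)e^{\delta t})$ and converges as $t\to-\infty$. If $\psi$ is the solution of \eqref{eq:fowler} with this limit as initial data, then $\bar W-\psi=O((1+t^2)e^{\delta t})$. So $u$ is of Fowler type.

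\medskip
\textbf{Step 5. Necks and bubbles.}
We need three facts. First, there is $\eta>0$ such that, whenever $w\le\eta$ on an interval $[r',r'']\subset(0,r_0/4]$,
\begin{equation}\label{eq:neck}
w(r)\asymp E(r):=w(r')(r'/r)^k+w(r'')(r/r'')^k\qquad\text{on }[r',r''].
\end{equation}
Indeed, in the variable $t$ we have $|w'|\le kw$, which gives the lower bound. By \eqref{eq:ode}, $0\le k^2w-w''\le Cw^p$. For small $\eta$ this implies $w''\ge k^2w/4$, and by comparison $\int w^{p-1}\dd t\le C\eta^{p-1}$ over the interval. The maximum principle gives
\[
w(t)\le E(t)+C\int e^{-k|t-\tau|}w(\tau)^p\dd\tau .
\]
Since $e^{-k|t-\tau|}E(\tau)\le E(t)$, we get $\sup(w/E)\le1+C\eta^{p-1}\sup(w/E)$, and \eqref{eq:neck} follows. Letting $r'\to0$, we see that
\begin{equation}\label{eq:remov}
w\le\eta\ \text{ on }(0,r'']\quad\Longrightarrow\quad u\le Cm(r'')\ \text{ in }B_{r''}\setminus\{0\}.
\end{equation}

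Second, let $u_j$ be solutions with $P_0=0$ which satisfy \eqref{eq:rep} and \eqref{eq:ub} with uniform constants. Let $\ell_j\to0$ and $w_j(\ell_j)\ge\eta$. By \eqref{eq:poho}, every limit $v$ of $v_j=\ell_j^ku_j(\ell_j\,\cdot)$ is a bubble. It satisfies $|x|^kv\le C$, and $v\ge c$ on $\partial B_1$. Its center is therefore bounded and its scale is comparable to $1$. In particular,
\begin{equation}\label{eq:bubble}
|x|^kv(x)\asymp\min\{|x|^k,|x|^{-k}\},
\end{equation}
with constants independent of the sequence $\ell_j$.

Third, suppose in addition that $\gamma<k$, that $\rho_j\to0$ and $\rho_j/\ell_j\to\infty$, and that $w_j\le C(\ell_j/r)^k$ on $[\ell_j,\rho_j]$. Then
\begin{equation}\label{eq:gain}
-P_j(\rho_j)\asymp\ell_j^\gamma\qquad\text{for large }j.
\end{equation}
To see this, rescale \eqref{eq:poho}:
\[
\ell_j^{-\gamma}P_j(\rho_j)=\int_{B_{\rho_j/\ell_j}}(x\cdot\nabla v_j+kv_j)\,\Ds v_j\dd x .
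\]
By \eqref{eq:harnack}, the integrand is dominated by the integrable function $C|x|^{\gamma-n}\min\{1,|x|^{-2k}\}$. By \eqref{eq:G}, \eqref{eq:rep} and $v_j^p\le C|x|^{-k-2}$, along a subsequence $\Ds v_j\to I_\gamma*v^p=\Ds v$ pointwise off the origin. The quadratic form of $\Ds$ at $\lambda^kv(\lambda\,\cdot)$ is proportional to $\lambda^{-\gamma}$. Differentiating at $\lambda=1$ shows that the limit of the integrals is
\begin{equation}\label{eq:dilation}
\int(x\cdot\nabla v+kv)\,\Ds v\dd x=-\frac\gamma2\int v\,\Ds v\dd x<0 .
\end{equation}
This proves \eqref{eq:gain}.

\medskip
\textbf{Step 6. The case $P_0=0$.}
Suppose that the singularity is not removable. By \eqref{eq:remov}, the set $\mathcal S=\{r:w(r)\ge\eta\}$ accumulates at $0$. By \eqref{eq:bubble} there is $L>1$ with the following property: for each $L'>L$, no two sufficiently small points of $\mathcal S$ have ratio in $[L,L']$. Choose $\ell_1\in\mathcal S$ small, and let $\ell_{j+1}$ be the largest point of $\mathcal S\cap(0,\ell_j/L]$. Then $\ell_{j+1}/\ell_j\to0$, and \eqref{eq:neck} gives
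\begin{equation}\label{eq:twosided}
w(r)\asymp(\ell_{j+1}/r)^k+(r/\ell_j)^k\qquad\text{for }\ell_{j+1}\le r\le\ell_j .
\end{equation}
This is the first relation in \eqref{eq:tower}.

Let $\rho_j=(\ell_j\ell_{j+1})^{1/2}$. By \eqref{eq:twosided}, every limit of $u(\rho_j\,\cdot)/m(\rho_j)$ equals $A_1|x|^{2-n}+A_2$ with $A_1,A_2\asymp1$. Along the corresponding subsequence, $P(\rho_j)/w(\rho_j)^2\to-2k^2\omega_{n-1}A_1A_2$. Hence
\begin{equation}\label{eq:neckP}
-P(\rho_j)\asymp(\ell_{j+1}/\ell_j)^k\qquad\text{for large }j.
\end{equation}
If $\gamma\ge k$, then
\[
|P(\rho_j)|\le C\int_0^{\rho_j}r^{k}\min\{1,(\ell_{j+1}/r)^{2k}\}\frac{\dd r}r\le C\ell_{j+1}^k ,
\]
which contradicts \eqref{eq:neckP} because $\ell_j\to0$. Thus $\gamma<k$, that is, $n>6-4s$. Now \eqref{eq:gain}, applied at the scales $\ell_{j+1}$, and \eqref{eq:neckP} give $\ell_{j+1}^\gamma\asymp(\ell_{j+1}/\ell_j)^k$. This is the second relation in \eqref{eq:tower}.
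\end{proof}

\section{Proof of Theorem \ref{thm:tower}}\label{sec:tower}

\begin{proof}
\textbf{Step 1. Regular solutions of any height.}
Let $A>0$, and let $\mathcal K$ be the set of continuous, nonnegative, radially nonincreasing functions on $\overline{B_1}$ with $u(0)=A$. For $u\in\mathcal K$ put $f=u^p\mathbf 1_{B_1}$ and
\[
\lambda=\min\Big\{1,\frac A{(\Gamma*f)(0)}\Big\},\qquad b=\big(A-(\Gamma*f)(0)\big)^+ .
\]
Convolution preserves the class of radially nonincreasing functions, and $\Gamma*f$ is bounded in $C^1(\overline{B_1})$. So $u\mapsto\lambda\Gamma*f+b$ is a continuous compact map of $\mathcal K$ into itself. Let $u$ be a fixed point given by Schauder's theorem.

Suppose that $b=0$. Integrating by parts on one side and symmetrizing in $(x,y)$ on the other, we find
\begin{align*}
\frac1{p+1}\int_{\partial B_1}u^{p+1}&=\int f\,(x\cdot\nabla u+ku)\dd x\\
&=\frac\lambda2\iint\Theta(x-y)f(x)f(y)\dd x\dd y,
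\end{align*}
where $\Theta=x\cdot\nabla\Gamma+2k\Gamma$. But $\widehat\Theta=-\gamma|\xi|^{2s}(|\xi|^2+|\xi|^{2s})^{-2}$, so the right side is negative. This is absurd. Hence $b>0$ and $\lambda=1$.

Extend the fixed point to $\R^n$ by
\begin{equation}\label{eq:uA}
u_A=\Gamma*(u_A^p\mathbf 1_{B_1})+b_A .
\end{equation}
It satisfies $-\Delta u_A=f-G*f$, whose right side is locally Lipschitz in $B_1$. So it is a classical solution in $B_1$, and $P_0=0$. Monotonicity gives $u_A(x)\ge c|x|^2u_A(x)^p$ in $B_1$. Thus \eqref{eq:ub} and \eqref{eq:rep} hold, with $b=b_A$, $r_0=\frac14$, $\dd\mu=f\dd x$, and constants independent of $A$.

\medskip
\textbf{Step 2. The limit $A\to\infty$.}
Along a sequence, $u_A\to u$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$, and \eqref{eq:uA} passes to the limit by dominated convergence. Hence $u$ is zero or a radially nonincreasing positive solution of \eqref{eq:main}. The uniform bound $|P_A(r)|\le Cr^\gamma$ shows that $P_0=0$ for $u$. By Step 6 of Section \ref{sec:crit}, it remains to show that $u$ is unbounded.

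Suppose that $u$ is bounded. Then there is $r_2>0$ such that, on each compact subset of $(0,r_2]$, we have $w_A<\eta$ for large $A$. Since $u_A(0)\to\infty$, \eqref{eq:remov} shows that there is a largest $\ell=\ell_A<r_2$ with $w_A(\ell)=\eta$, and $\ell\to0$. By \eqref{eq:neck},
\[
w_A(r)\le C(\ell/r)^k+Cr^k\le C(\ell/r)^k\qquad\text{for }\ell\le r\le\sqrt\ell .
\]
So $|P_A(\sqrt\ell)|\le Cw_A(\sqrt\ell)^2\le C\ell^k$. On the other hand, \eqref{eq:gain} gives $|P_A(\sqrt\ell)|\asymp\ell^\gamma$. This contradicts $\gamma<k$.
\end{proof}

\section{Proof of Theorem \ref{thm:chain}}\label{sec:chain}

\begin{proof}
We treat $-\Delta u+u=u^{p_*}$ as the case $s=0$, with $(-\Delta)^0$ the identity. Only the notation of the introduction is kept in this section. Put
\[
N=n-2=2k,\qquad \theta=\frac\gamma k,\qquad \kappa=\frac N\gamma-2,\qquad \sigma=N-1-\kappa,\qquad \zeta=\sum_{l\ge1}l^{-N}.
\]
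The hypotheses give
\begin{equation}\label{eq:hyp}
N\ge4,\qquad p\le2,\qquad s<\tfrac12,\qquad \kappa>0,\qquad \sigma>0,\qquad (N-1)\theta\ge2 .
\end{equation}
We shall choose, in this order, a number $\delta$ with
\[
0<3\delta\le\min\{\tfrac15,\ \tfrac\kappa2,\ n-6+2s\},
\]
and constants $C_*$, $J_0$, $K$, $J$. No constant in the estimates depends on $J$.

\medskip
\textbf{Step 1. Chains of bubbles.}
The background is $h(x)=k^k|x|^{-k}$, which solves $-\Delta h=h^p=k^2|x|^{-2}h$. Set
\[
\Lambda=\frac{\gamma}{N^2\omega_{n-1}c_n^{\theta}}\int U\,\Ds U\dd x>0,\qquad \Xi=\frac{2\zeta\sigma}\kappa .
\]
Define $D,M>0$ by
\begin{equation}\label{eq:DM}
k^k(\kappa/D)^k=\Xi MD^{-N},\qquad \Lambda M^{\theta-1}=(\Xi+2\zeta)MD^{-N}.
\end{equation}
The first equation makes $M$ proportional to $D^k$, and the second then determines $D^\gamma$. Put
\[
d_j^0=Dj^{-\kappa-1},\qquad m_j^0=Mj^{-k(\kappa+2)},\qquad \eta_j=\frac{m_j^0}{(d_j^0)^N},\qquad \tau_j=\frac{Nm_j^0\eta_j}{d_j^0}.
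\]
Then $\eta_j$ and $\tau_j$ are constant multiples of $j^{k\kappa}$ and $j^{-\sigma}$.

Let $X=(a_j,b_j)_{j\in\mathbb Z}$ be a sequence with
\begin{equation}\label{eq:adm}
|X_j|\le C_*(1+|j|)^{-\delta},
\end{equation}
and fix an integer $J_0\ge\kappa$ with $C_*J_0^{-\delta}\le\frac12$. For $j\ge J_0$ define
\begin{gather*}
m_j=c_n\ell_j^k=m_j^0(1+a_j),\qquad d_j=d_j^0(1+b_j),\qquad t_j=\sum_{i\ge j}d_i,\qquad z_j=t_je_1,\\
U_j(x)=\ell_j^{-k}U\Big(\frac{x-z_j}{\ell_j}\Big),\qquad h_j=h(z_j),\qquad \mathcal B_j=B_{d_j^0/10}(z_j).
\end{gather*}
The doubled balls $2\mathcal B_j$ are disjoint, and $U_j\le m_j|x-z_j|^{-N}$. The scales satisfy
\begin{equation}\label{eq:scales}
t_j\asymp j^{-\kappa},\quad d_j\asymp\frac{t_j}j,\quad \ell_j\asymp\frac{t_j}{j^2},\quad
\frac{m_j}{d_j^N}\asymp h_j,\quad \ell_j^\gamma\asymp m_jh_j\asymp j^{-N}.
\end{equation}
Since $m_it_i^{-N}\asymp i^{k\kappa-N}\le j^{k\kappa-3\delta}i^{3\delta-N}$ for $i\le j$, we have
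\begin{equation}\label{eq:far}
\sum_{i\le j}m_it_i^{-N}\le Cj^{-3\delta}h_j,\qquad \sum_{i\ge j}m_i\le Cjm_j .
\end{equation}
Write $\varepsilon(x)=|x|^{1/\kappa}$ and $d(x)=|x|\varepsilon(x)$, so that $\varepsilon\asymp1/j$ and $d\asymp d_j$ near $z_j$. Let $\Sigma$ be the positive $x_1$-axis. For $0<|x|\le1$,
\begin{equation}\label{eq:sum}
\sum_{i:\,x\notin\mathcal B_i}\frac{m_i}{|x-z_i|^N}\le Ch(x)\Big[\Big(1+\frac{\dist(x,\Sigma)}{d(x)}\Big)^{1-N}+\varepsilon(x)^{3\delta}\Big].
\end{equation}
Indeed, the points with $|x|/2\le t_i\le2|x|$ are $c\,d(x)$-separated on $\Sigma$ and have $m_i\asymp h(x)d(x)^N$. They give the first term. The remaining points are estimated by \eqref{eq:far}.

\medskip
\textbf{Step 2. The balance conditions.}
Define the field of the other bubbles at $z_j$, and the tension between $z_j$ and $z_{j+1}$, by
\[
I_j=\sum_{i\ne j}\frac{m_i}{|t_i-t_j|^N},\qquad T_j=N\sum_{i\le j<i'}\frac{m_im_{i'}}{|t_i-t_{i'}|^{N+1}} .
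\]
The balance conditions will be perturbations of $\mathcal P_j=0$, where
\[
\mathcal P_j=\Big(\frac{h_j+I_j-\Lambda m_j^{\theta-1}}{\eta_j},\ \ \frac1{\tau_j}\Big[T_j-\sum_{i>j}\frac{km_ih_i}{t_i}\Big]\Big).
\]
We expand $\mathcal P_j$ to first order in $X$. Write $b_{i,l}=\frac1l(b_i+\dots+b_{i+l-1})$. For $i<i+l$ both in $[j/2,3j/2]$, with $j\in[i,i+l]$, we have
\[
t_i-t_{i+l}=l\,d_j^0\big(1+b_{i,l}+O(l/j)\big)\asymp l\,d_j^0,\qquad m_i=m_j^0\big(1+a_i+O(l/j)\big),
\]
and likewise for $m_{i+l}$. By \eqref{eq:far}, the terms with an index outside $[j/2,3j/2]$ contribute $O(j^{-3\delta})$ to $I_j/\eta_j$ and to $T_j/\tau_j$. Taylor's formula therefore gives
\begin{align*}
\frac{I_j}{\eta_j}&=2\zeta+\sum_{l\ge1}\frac{a_{j+l}+a_{j-l}-N(b_{j,l}+b_{j-l,l})}{l^N}+O(j^{-2\delta}),\\
\frac{T_j}{\tau_j}&=\zeta+\sum_{l\ge1}\sum_{i=j-l+1}^{j}\frac{a_i+a_{i+l}-(N+1)b_{i,l}}{l^{N+1}}+O(j^{-2\delta}).
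\end{align*}
For the remaining terms, regard a sequence as a step function on $(0,\infty)$, and put
\[
\mathcal A_\kappa g(\xi)=\kappa\int_1^\infty g(\xi y)y^{-\kappa-1}\dd y,
\]
and similarly $\mathcal A_\sigma$. Then $t_j=\frac D\kappa j^{-\kappa}(1+\mathcal A_\kappa b(j)+O(1/j))$. By \eqref{eq:DM} and the choice of $\Xi$,
\begin{align*}
h_j/\eta_j&=\Xi\big(1-k\mathcal A_\kappa b(j)\big)+O(j^{-2\delta}),\\
\Lambda m_j^{\theta-1}/\eta_j&=\Xi+2\zeta-\zeta(N-1)\theta\,a_j+O(j^{-2\delta}),\\
\frac1{\tau_j}\sum_{i>j}\frac{km_ih_i}{t_i}&=\zeta+\zeta\mathcal A_\sigma\big(a-(k+1)\mathcal A_\kappa b\big)(j)+O(j^{-2\delta}).
\end{align*}
Here we used $(1-\theta)(\Xi+2\zeta)=\zeta(N-1)\theta$ and $k\kappa\Xi/\sigma=N\zeta$. The constant terms cancel, and we obtain
\begin{equation}\label{eq:lin}
\mathcal P_j=(\mathcal TX)_j-(\mathcal VX)(j)+O(j^{-2\delta}),
\end{equation}
where
\[
\mathcal VX=\big(k\Xi\mathcal A_\kappa b,\ \ \zeta\mathcal A_\sigma(a-(k+1)\mathcal A_\kappa b)\big).
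\]
The first component of $(\mathcal TX)_j$ is $\zeta(N-1)\theta a_j$ plus the series in the expansion of $I_j/\eta_j$. The second is the series in the expansion of $T_j/\tau_j$.

\medskip
\textbf{Step 3. An approximate inverse.}
The operator $\mathcal T$ is a convolution on $\mathbb Z$ with a matrix kernel of size $O((1+|l|)^{-N})$. To compute its symbol, take $a_j=ae^{\mathrm ij\xi}$ and $b_j=be^{\mathrm i(j+1/2)\xi}$. Let
\[
C_l=\cos\frac{l\xi}2,\qquad D_l=\frac{\sin(l\xi/2)}{l\sin(\xi/2)},\qquad \langle C,D\rangle=\sum_{l\ge1}l^{-N}C_lD_l,
\]
with $D_l=1$ at $\xi=0$. After removing the phases $e^{\mathrm ij\xi}$ and $e^{\mathrm i(j+1/2)\xi}$ from the two components, $\mathcal T$ acts on $(a,b)$ by
\[
\begin{pmatrix}
\zeta((N-1)\theta-2)+4\langle C,C\rangle&-2N\langle C,D\rangle\\
2\langle C,D\rangle&-(N+1)\langle D,D\rangle
\end{pmatrix}.
\]
By \eqref{eq:hyp} and the Cauchy--Schwarz inequality, the determinant is at most $-4\langle C,C\rangle\langle D,D\rangle$. This is negative, because $D_1=1$ and $C_1,C_2$ do not both vanish. The inverse symbol is thus $C^1$, and its Fourier coefficients are summable with the weight $(1+|l|)^\delta$, since $\delta<\frac12$. So $\mathcal T^{-1}$ is bounded on sequences of size $O((1+|j|)^{-\delta})$. Let $\mathcal T_0$ be the invertible matrix above at $\xi=0$.

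Next consider $\mathcal T_0-\mathcal V$ on functions on $(0,\infty)$. Since $\mathcal A_\kappa\xi^{-z}=\frac\kappa{\kappa+z}\xi^{-z}$, its Mellin symbol is rational in $z$ and tends to $\mathcal T_0$ at infinity. The determinant has finitely many zeros, and we fix $\delta$ so that none has real part $\delta$. By Wiener's lemma in the variable $\log\xi$, the operator is invertible on measurable functions of size $O(\xi^{-\delta})$. After conjugation by the weight, its inverse is $\mathcal T_0^{-1}$ plus a convolution with an integrable kernel.

Now let $f=(f_j)_{j\ge J}$ be an $\R^2$-valued sequence with
\begin{equation}\label{eq:classf}
|f_j|\le j^{-\delta},
\end{equation}
extended by zero to $\mathbb Z$. Solve $(\mathcal T_0-\mathcal V)Y=\mathcal V\mathcal T^{-1}f$, and put
\[
X_j=(\mathcal T^{-1}f)_j+Y(j)\mathbf 1_{j\ge1}.
\]
Then \eqref{eq:adm} holds with a constant independent of $f$ and $J$, and this fixes $C_*$. From $\xi(\mathcal A_\kappa g)'=\kappa(\mathcal A_\kappa g-g)$ and the equation for $Y$ we get $|Y'(\xi)|\le C\xi^{-1-\delta}$. Hence
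\[
(\mathcal TX)_j=f_j+\mathcal T_0Y(j)+O(1/j),\qquad (\mathcal VX)(j)=\mathcal T_0Y(j)+O(1/j).
\]
For the chain determined by $f$ in this way, \eqref{eq:lin} becomes
\begin{equation}\label{eq:Pf}
\mathcal P_j=f_j+O(j^{-2\delta})\qquad\text{for }j\ge J .
\end{equation}

\medskip
\textbf{Step 4. The gluing system.}
All functions below are invariant under the orthogonal maps fixing $e_1$. Let $\chi_j$ be the rescaling of a fixed radial cutoff, equal to $1$ on $\mathcal B_j$ and supported in $2\mathcal B_j$. We look for
\[
u=h+\psi+\sum_{j\ge J_0}U_j+\sum_{j\ge J}\chi_j\phi_j,\qquad \phi_j(x)=h_j\,\varphi_j\Big(\frac{x-z_j}{\ell_j}\Big),
\]
where $\psi\in C^1(\R^n\setminus\{0\})$ and $\varphi_j\in C^1(\R^n)$ satisfy, with $\langle y\rangle=1+|y|$,
\begin{equation}\label{eq:class}
|\psi|+|x||\nabla\psi|\le\min\{\varepsilon^{2\delta},\tfrac12\}\,h,\qquad
|\varphi_j|+\langle y\rangle|\nabla\varphi_j|\le K\langle y\rangle^{-3/2}.
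\end{equation}
Put $\varrho_j=\ell_j+|x-z_j|$. By \eqref{eq:scales},
\begin{equation}\label{eq:small}
|\chi_j\phi_j|+\varrho_j|\nabla(\chi_j\phi_j)|\le CK\min\big\{h_j(\ell_j/\varrho_j)^{3/2},\ j^{-3/2}U_j\big\}.
\end{equation}
We take $J$ so large that $CKJ^{-3/2}\le\frac12$. In particular $u>0$.

Let $L_0=-\Delta-ph^{p-1}$ and $L_j=-\Delta-pU_j^{p-1}$. The equation for $u$ is equivalent to
\begin{equation}\label{eq:glue}
L_0\psi+\sum_{j\ge J}\chi_jL_j\phi_j=F,
\end{equation}
where
\begin{align*}
F={}&u^p-h^p-ph^{p-1}\psi-\sum_{j\ge J_0}U_j^p-\Ds u\\
&+\sum_{j\ge J}\big(2\nabla\chi_j\cdot\nabla\phi_j+\phi_j\Delta\chi_j-pU_j^{p-1}\chi_j\phi_j\big).
\end{align*}
Set $R=\frac D{4\kappa}J^{-\kappa}$ and $\Omega=B_R\setminus\bigcup_j\mathcal B_j$. The ball $B_R$ does not meet $2\mathcal B_j$ for $j\le J$. So \eqref{eq:glue} holds in $B_R\setminus\{0\}$ as soon as
\begin{equation}\label{eq:system}
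L_0\psi=F\mathbf 1_\Omega,\qquad L_j\phi_j=F\mathbf 1_{\mathcal B_j}\quad\text{for all }j>J .
\end{equation}

\medskip
\textbf{Step 5. Estimates for $F$.}
Since $2s<1$, Lemma \ref{lem:frac} applies with $\beta=0$. With \eqref{eq:small} it gives
\begin{gather*}
|\Ds(h+\psi)|\le C|x|^{-2s}h,\qquad |\Ds(\chi_j\phi_j)|\le CK\ell_j^{-2s}h_j,\\
|\Ds U_j|+|\Ds(\chi_j\phi_j)|\le Cm_j\varrho_j^{-N-2s}.
\end{gather*}
Note also that $\varrho_j\ge c\,d(x)$ when $x\notin\mathcal B_j$ and $|x|\le1$.

Consider first $x\in\Omega$. By \eqref{eq:sum} and $|x|^\gamma=\varepsilon^{n-6+4s}$,
\[
|\Ds u|\le Cd^{-2s}h\le C\varepsilon^{n-6+2s}h^p .
\]
The terms containing derivatives of $\chi_j$ are bounded by $CK\varepsilon^{3/2}d^{-2}h\le CK\varepsilon^{-1/2}h^p$, and they are supported where $\dist(x,\Sigma)\le Cd$. Since $\sum U_j\le Ch$ in $\Omega$, the remaining terms together are bounded by $Ch^{p-1}\sum U_j+C\varepsilon^{4\delta}h^p$. Thus
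\[
|F|\le C_Kh^p\Big[\varepsilon^{-1/2}\Big(1+\frac{\dist(x,\Sigma)}d\Big)^{1-N}+\varepsilon^{3\delta}\Big]\qquad\text{in }\Omega .
\]
On an annulus $\{r<|x|<2r\}$, the $L^{n+1}$ mean of the first term in the bracket is at most $C\varepsilon^{\frac{n-1}{n+1}-\frac12}\le C\varepsilon^{1/5}$. Apply Lemma \ref{lem:outer} with $\nu=3\delta/\kappa$. It gives a solution of $L_0\psi^*=F\mathbf 1_\Omega$ with
\[
|\psi^*|+|x||\nabla\psi^*|\le C_K\min\{\varepsilon,1/J\}^{3\delta}h .
\]
For large $J$, the function $\psi^*$ satisfies \eqref{eq:class}.

Now let $x\in\mathcal B_j$ with $j\ge J$. Write $u=U_j+H_j+\phi_j$, where $H_j=h+\psi+\sum_{i\ne j}U_i$. By \eqref{eq:scales} and \eqref{eq:sum},
\[
0<H_j\le Ch_j,\qquad |\nabla H_j|\le Ch_j/d_j,\qquad U_j\ge ch_j .
\]
Since $p\le2$ and $\phi_j\ge-U_j/2$, Taylor's formula gives
\[
|u^p-U_j^p-pU_j^{p-1}(H_j+\phi_j)|\le C_KU_j^{p-2}h_j^2\le C_Kh_j^p .
\]
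Also $|\Ds(u-U_j)|\le C_K\ell_j^{-2s}h_j\le C_Kh_j^p$, because $\ell_j^{-2s}\asymp j^{4-N}t_j^{-2}$. Therefore
\begin{equation}\label{eq:inner}
\big|F-pU_j^{p-1}H_j+\Ds U_j\big|\le C_Kh_j^p\qquad\text{in }\mathcal B_j .
\end{equation}
Let $g_j(y)=\ell_j^2h_j^{-1}(F\mathbf 1_{\mathcal B_j})(z_j+\ell_jy)$. This function is supported in $|y|\le Cj$. By \eqref{eq:scales} and \eqref{eq:inner},
\[
|g_j|\le C\langle y\rangle^{-4}+C_Kj^{-4}\mathbf 1_{|y|\le Cj}\le(C+C_KJ^{-1/2})\langle y\rangle^{-7/2},
\]
where $C$ is independent of $K$. Let $\varphi_j^*$ be the function given by Lemma \ref{lem:inner} for $g_j$. Choosing first $K$ and then $J$ large, we ensure that $\varphi_j^*$ satisfies \eqref{eq:class}.

\medskip
\textbf{Step 6. The solvability conditions.}
From here on constants may depend on $K$. Put $\omega=N\omega_{n-1}$ and $Z^j=(x-z_j)\cdot\nabla U_j+kU_j$. Then
\[
\int U_j^p=\omega m_j,\qquad \int pU_j^{p-1}Z^j=-k\omega m_j .
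\]
By \eqref{eq:dilation} and the definition of $\Lambda$, we also have $\int Z^j\Ds U_j=-k\omega\Lambda m_j^\theta$. Restricting these three integrals to $\mathcal B_j$ changes them by factors $1+O(j^{-2})$. Moreover,
\[
\int U_j^p|x-z_j|\le Cm_j\ell_j,\qquad \int_{\mathcal B_j}|Z^j|\le Cm_jd_j^2,\qquad \int_{\mathcal B_j}|\partial_1U_j|\le Cm_jd_j .
\]
For $x\in\mathcal B_j$ and $i\ne j$ with $i\ge j/2$, the function $U_i$ and its gradient agree with $m_i|x-z_i|^{-N}$ and its gradient up to factors $1+O(j^{-2})$. The indices $i<j/2$ contribute $O(j^{-3\delta}h_j)$ to $H_j$ and $O(j^{-3\delta}h_j/t_j)$ to $\nabla H_j$, by \eqref{eq:far}. In particular $H_j(z_j)=h_j+I_j+O(j^{-2\delta}h_j)$. So \eqref{eq:inner} yields
\begin{equation}\label{eq:proj0}
\int_{\mathcal B_j}FZ^j=-k\omega m_j\big(h_j+I_j-\Lambda m_j^{\theta-1}+O(j^{-2\delta}h_j)\big).
\end{equation}

We next test \eqref{eq:inner} with $\partial_1U_j$. The term $\Ds U_j$ contributes nothing, by symmetry. The remainder contributes $O(h_j^pm_jd_j)=O(j^{-1}m_jh_j/t_j)$. The main term is
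\[
\int_{\mathcal B_j}\partial_1(U_j^p)H_j=-\int_{\mathcal B_j}\big(U_j^p-U_j^p|_{\partial\mathcal B_j}\big)\partial_1H_j .
\]
The weight on the right is nonnegative and radial, with integral $\omega m_j(1+O(j^{-2}))$. In $\mathcal B_j$ we have
\[
\partial_1H_j=-\frac{kh_j}{t_j}+\partial_1\sum_{i\ne j}\frac{m_i}{|x-z_i|^N}+O\Big(j^{-2\delta}\frac{h_j}{t_j}\Big).
\]
The middle term is harmonic and of size $O(jh_j/t_j)$. Its value at $z_j$ is $(T_{j-1}-T_j)/m_j$. The mean value property gives
\begin{equation}\label{eq:proj1}
\int_{\mathcal B_j}F\,\partial_1U_j=-\omega\Big(T_{j-1}-T_j-\frac{km_jh_j}{t_j}+O\Big(j^{-2\delta}\frac{m_jh_j}{t_j}\Big)\Big).
\end{equation}

For $j\ge J$ define
\[
\mathcal E_j=-\Big(\frac1{k\omega m_j\eta_j}\int_{\mathcal B_j}FZ^j,\ \ \frac1{\omega\tau_j}\sum_{i>j}\int_{\mathcal B_i}F\,\partial_1U_i\Big).
\]
Recall that $T_j\to0$ and $m_jh_j/t_j\asymp j^{-\sigma-1}$. Summing \eqref{eq:proj1}, and using \eqref{eq:proj0} and \eqref{eq:Pf}, we conclude that
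\[
\mathcal E_j=\mathcal P_j+O(j^{-2\delta})=f_j+O(j^{-2\delta}).
\]
So for large $J$ the sequence $f_j^*=f_j-\mathcal E_j$ satisfies \eqref{eq:classf}.

\medskip
\textbf{Step 7. The fixed point.}
The triples $(f,\psi,(\varphi_j)_{j\ge J})$ satisfying \eqref{eq:classf} and \eqref{eq:class} form a closed convex subset of a Fr\'echet space. Here we use componentwise convergence, with the $C^1_{\rm loc}$ topology for functions. By Steps 5 and 6, the map
\[
(f,\psi,(\varphi_j))\longmapsto(f^*,\psi^*,(\varphi_j^*))
\]
sends this set into itself. It is continuous by dominated convergence and Lemmas \ref{lem:inner} and \ref{lem:outer}, since all series and integrals involved have uniformly small tails. Its range is relatively compact, by the local $W^{2,n+1}$ bounds in those lemmas. The Schauder--Tychonoff theorem gives a fixed point.

At the fixed point $\mathcal E_j=0$ for all $j\ge J$. Hence $\int_{\mathcal B_j}FZ^j=\int_{\mathcal B_j}F\,\partial_1U_j=0$ for $j>J$. The multipliers in Lemma \ref{lem:inner} vanish for these $j$, and \eqref{eq:system} holds. So $u\in W^{2,n+1}_{\rm loc}$ solves the equation in $B_R\setminus\{0\}$.

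Since $u\le2h+2\sum U_j$ and $\sum m_j<\infty$, the required weighted integral of $u$ is finite. Since $u$ is $C^1$ off the origin and $2s<1$, the function $\Ds u$ is locally H\"older continuous there. Hence $u\in C^2(B_R\setminus\{0\})$. Finally,
\[
u(z_j)\asymp\ell_j^{-k}\asymp t_j^{-k(\kappa+2)/\kappa}=t_j^{-k\vartheta},
\]
and \eqref{eq:sum} and \eqref{eq:class} show that $u/h\to1$ outside any cone around $\Sigma$.
\end{proof}

\appendix
\section{A decay estimate for the fractional Laplacian}

\begin{lemma}[Weighted bound]\label{lem:frac}
Let $0\le s<1$, $0<\nu<n$, and $0\le\beta<1$ with $1+\beta>2s$. Let $\varrho(x)=\ell+|x-z|$ with $\ell\ge0$. Suppose that the functions $y\mapsto\varrho(x)^\nu g(x+\varrho(x)y)$ have norm at most $1$ in $C^{1,\beta}(B_{1/2})$ whenever $\varrho(x)>0$. Then
\[
|\Ds g|\le C(n,s,\nu,\beta)\,\varrho^{-\nu-2s}.
\]
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Let $s>0$ and $r=\varrho(x)$. For $|y|\le r/2$,
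\[
|2g(x)-g(x+y)-g(x-y)|\le Cr^{-\nu}(|y|/r)^{1+\beta}.
\]
For $r'\ge r/2$, the mean of $|g|$ over $B_{r'}(x)$ is at most $Cr^{-\nu}$, because $\nu<n$. Integrating against $|y|^{-n-2s}$ gives the result.
\end{proof}

\section{Two linearized operators}

Here $n\ge6$ and $p=p_*$, and all functions are invariant under the orthogonal maps fixing $e_1$. Put $Z_0=y\cdot\nabla U+kU$ and $Z_1=\partial_1U$.

\begin{lemma}[Linearization at the bubble]\label{lem:inner}
Let $|g|\le\langle y\rangle^{-7/2}$, and put $\lambda_i=\int gZ_i\big/\int U^{p-1}Z_i^2$. There is a unique $\varphi=O(\langle y\rangle^{-3/2})$ with
\[
-\Delta\varphi-pU^{p-1}\varphi=g-U^{p-1}(\lambda_0Z_0+\lambda_1Z_1),\qquad \int U^{p-1}Z_i\varphi=0\quad(i=0,1).
\]
It satisfies $|\varphi|+\langle y\rangle|\nabla\varphi|\le C\langle y\rangle^{-3/2}$ and uniform local $W^{2,n+1}$ bounds. If such data converge almost everywhere, the solutions converge in $C^1_{\rm loc}$.
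\end{lemma}

\begin{proof}
Convolution with $\Phi$ maps functions of size $O(\langle y\rangle^{-\nu-2})$ to functions of size $O(\langle y\rangle^{-\nu})$, for $0<\nu<n-2$. Since $U^{p-1}=O(\langle y\rangle^{-4})$, the operator $\mathcal K\varphi=\Phi*(pU^{p-1}\varphi)$ is compact on the continuous functions of size $O(\langle y\rangle^{-3/2})$. By iteration, its fixed points have finite Dirichlet energy. The finite-energy solutions of $-\Delta\varphi=pU^{p-1}\varphi$ are spanned by $Z_0,\partial_1U,\dots,\partial_nU$ \cite{BE1991}. In our symmetry class, the kernel of $1-\mathcal K$ is therefore spanned by $Z_0$ and $Z_1$.

The range of $1-\mathcal K$ has codimension two and is annihilated by the two functionals $\varphi\mapsto\int U^{p-1}Z_i\varphi$. So it is their common kernel. If $\tilde g$ is the right side of the equation, then $\int pU^{p-1}Z_i\,\Phi*\tilde g=\int Z_i\tilde g=0$. This gives existence, uniqueness and the bound for $\varphi$. Interior estimates give the other bounds, and the last assertion follows from compactness and uniqueness.
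\end{proof}

\begin{lemma}[Linearization at the singular solution]\label{lem:outer}
Let $0<\nu<1$. Let $g$ vanish outside $B_R$, and suppose that its $L^{n+1}$ mean over $\{r<|x|<2r\}$ is at most $r^{\nu-k-2}$ for all $r>0$. Then the equation
\[
-\Delta\psi-pk^2|x|^{-2}\psi=g\qquad\text{in }\R^n\setminus\{0\}
\]
has a solution, linear in $g$, with
\[
|\psi|+|x||\nabla\psi|\le C(n,\nu)\min\{|x|,R\}^\nu|x|^{-k}
\]
and uniform local $W^{2,n+1}$ bounds. If such data converge almost everywhere, the solutions converge in $C^1_{\rm loc}(\R^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
Put $t=\log|x|$, $\Psi=|x|^k\psi$ and $\tilde g=|x|^{k+2}g$. Since $(p-1)k^2=n-2$, the equation becomes
\[
-\Psi_{tt}-\Delta_{\mathbb S^{n-1}}\Psi-(n-2)\Psi=\tilde g .
\]
Write $\tilde g=g_0+g_1$, where $g_0$ is the spherical mean. On functions of mean zero, $\mathsf A=(-\Delta_{\mathbb S^{n-1}}-(n-2))^{1/2}$ satisfies $\mathsf A\ge1$. Set
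\[
\Psi(t)=-\int_{-\infty}^t\frac{\sin(\sqrt{n-2}\,(t-\tau))}{\sqrt{n-2}}\,g_0(\tau)\dd\tau+\frac12\int_\R\mathsf A^{-1}e^{-|t-\tau|\mathsf A}g_1(\tau)\dd\tau .
\]
Since $0<\nu<1$, both integrals converge, and $\|\Psi(t)\|_{L^2(\mathbb S^{n-1})}\le C\min\{e^t,R\}^\nu$. Interior $W^{2,n+1}$ estimates and the Sobolev embedding give the stated bounds. The last assertion follows from the formula and compactness.
\end{proof}

\end{document}
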